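\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{geometry}
\renewcommand\phi\varphi
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem*{rmk}{Remark}

\title{Perfect totient numbers are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(n)=\phi(n)+\phi(\phi(n))+\dots+1$ be the sum of the iterates of Euler's function. An integer with $F(n)=n$ is called a \emph{perfect totient number}. The known upper bounds for the count of these numbers save only a bounded power of the logarithm. We show that for each $\theta<1/11$ and all large $x$, at most
\[ x/\exp((\log x)^{\theta}) \]
perfect totient numbers lie in $[1,x]$. The same estimate holds for the equation $F(n)=\alpha n+\beta$, uniformly in $\alpha$ and $\beta$. The proof combines a congruence modulo a large power of $2$ with an analysis of how the Pratt trees of the primes dividing $n$ branch.
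\end{abstract}
\maketitle

\section{Introduction}

Let $\phi_j$ denote the $j$th iterate of Euler's function, with $\phi_0(n)=n$. Starting from any natural number $n$, the iterates decrease until they reach $1$. If this takes $\kappa$ steps, put
\[ F(n):=\phi_1(n)+\phi_2(n)+\dots+\phi_{\kappa}(n), \]
so that $F(1)=0$. We call $n$ a \emph{perfect totient number} if $F(n)=n$. For instance,
\[ 39=24+8+4+2+1. \]
These numbers go back to a 1939 paper of P\'erez Cacho \cite{PC39}. The list begins $3, 9, 15, 27, 39, 81, 111, \dots$, and it is infinite, since it contains $3^k$ for every $k\ge1$. Further examples and constructions can be found in the work of Iannucci, Deng, and Cohen \cite{IDC03}.

How many perfect totient numbers are there up to $x$? For ordinary perfect numbers, Wirsing \cite{wirsing59} proved the very strong upper bound $\exp(O(\log x/\log\log x))$. His argument depends on the multiplicativity of the sum-of-divisors function, and $F$ has no comparable property. It was only in 2006 that Shparlinski \cite{shparlinski06} showed that the perfect totient numbers have density zero.

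\begin{thmA}
As $x\to\infty$, the number of perfect totient numbers in $[1,x]$ is at most $x/(\log x)^{1+o(1)}$.
\end{thmA}

\noindent In the same paper, Shparlinski proved that for almost all $n$, the difference $|F(n)-n|$ is not too small and $F(n)$ does not divide $n$. Luca \cite{luca06} then raised the exponent of $\log x$ in Theorem A, far enough to show that the reciprocals of the perfect totient numbers have a convergent sum. See \cite{LL08} for the related inequality $F(n)>n$.

These results leave open whether the count is $O_A(x/(\log x)^A)$ for every $A$, and we know of no later progress on this question. There is a reason to expect difficulty. Suppose that $n=p_0$ begins a chain of odd primes $p_0,p_1,\dots,p_t$ with $p_{j-1}=2p_j+1$. Then $\phi_j(n)=2p_j$ for $1\le j\le t$. So the first $t$ iterates are linear functions of $n$, and they have no large common divisor to exploit. The prime tuples conjecture predicts $\gg_t x/(\log x)^{t+1}$ such $n\le x$. Thus, the more logarithms one hopes to save, the more iterates one has to follow.

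In this note, we answer the question affirmatively by following a number of iterates that grows like a power of $\log x$. The method applies equally well to any linear equation.

\begin{thm}\label{thm:general}
Fix $\theta<1/11$. There is an $x_0=x_0(\theta)$ with the following property. For all $x>x_0$ and all rational numbers $\alpha$ and $\beta$,
\[ \#\{n\le x: F(n)=\alpha n+\beta\}\le x/\exp((\log x)^{\theta}). \]
\end{thm}

Because of the uniformity in $\alpha$ and $\beta$, we can treat all three of the problems considered by Shparlinski together.

\begin{thm}\label{thm:main}
Fix $\theta$ with $0<\theta<1/11$. For all large $x$, the number of perfect totient numbers in $[1,x]$ is at most
\[ x/\exp((\log x)^{\theta}). \]
The same bound holds for the number of $n\le x$ with $|F(n)-n|\le\exp((\log x)^\theta)$, and for the number of $n\le x$ with $F(n)\mid n$.
\end{thm}

Here is the idea. If some iterate of $n$ has many prime factors, then the later iterates add up to $-1$ modulo a large power of $2$. The equation $F(n)=\alpha n+\beta$ then gives a congruence involving only the earlier iterates. We look for two large primes $q$ and $q'$ that enter the last of these iterates through $(q-1)(q'-1)$, and all of the others only through the product $qq'$. The term $q+q'$ cannot cancel, and so the congruence is rarely satisfied. Most of the work lies in showing that very few $n$ lack such a pair.

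The paper is organized as follows. In \S\ref{sec:congruence}, we count the solutions for which a suitable pair exists. Three estimates concerning the prime factors of the iterates are established in \S\ref{sec:prep}, and these are used in \S\ref{sec:proofs} to finish the proofs of both theorems. In \S\ref{sec:closing}, we consider the corresponding problem for the sum-of-divisors function and discuss what remains open.

\subsection*{Notation}
The letters $p$, $q$, and $r$, with or without decorations, denote primes. We write $v(t)$ for the $2$-adic valuation of the rational number $t$, with $v(0)=\infty$. A natural number is \emph{$y$-smooth} if none of its prime factors exceeds $y$, and the \emph{$y$-smooth part} of $m$ is the largest $y$-smooth divisor of $m$. A divisor $d$ of $m$ is \emph{unitary} if $\gcd(d,m/d)=1$. Any dependence of implied constants on parameters is shown by a subscript, and $o(\cdot)$ refers to $x\to\infty$.

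\section{A congruence modulo a power of two}\label{sec:congruence}

From now on, $x$ is a large real number, and
\[ L:=\log x,\qquad w:=L^{1/11},\qquad y_i:=\exp(w^i)\quad(1\le i\le 11). \]
Thus $y_{i+1}=y_i^w$ and $y_{11}=x$. We also put
\[ K:=\left\lfloor \frac{w}{(\log L)^2}\right\rfloor,\qquad J:=\left\lfloor \frac{w}{(\log L)^4}\right\rfloor. \]
We will often use that $\sum_{b\le x}1/b\le 1+L$ and that $L^{O(K)}=e^{o(w)}$.

The first lemma describes the tail of the sum defining $F$. It is a simple observation, for which we claim no novelty; compare \cite{shparlinski06} and \cite{luca06}.

\begin{lem}\label{lem:tail}
If $2^f\mid m$, then $m+F(m)\equiv-1\pmod{2^f}$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=2^g$ with $g\ge f$, then $m+F(m)=2^{g+1}-1$. Otherwise $m$ has an odd prime factor, so that $v(\phi(m))\ge v(m)\ge f$. Since
\[ m+F(m)=m+\big(\phi(m)+F(\phi(m))\big), \]
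the result for $m$ follows from the result for $\phi(m)$.
\end{proof}

\begin{lem}\label{lem:bilinear}
Let $A$ and $B$ be rational numbers, let $h$ be a positive integer, and let $0<X\le x$. The number of pairs of odd integers $u,u'\ge 2^h$ satisfying $uu'\le X$ and
\begin{equation}\label{eq:bilinear}
v(Auu'+u+u'+B)\ge 2h
\end{equation}
is at most $4(1+L)X/2^h$.
\end{lem}

\begin{proof}
First consider the pairs with $v(Au'+1)\le h$. If $(u_1,u')$ and $(u_2,u')$ both satisfy \eqref{eq:bilinear}, then subtracting gives $v((Au'+1)(u_1-u_2))\ge 2h$, and so $u_1\equiv u_2\pmod{2^h}$. If $u'$ occurs in any pair at all, then $X/u'\ge 2^h$. So each $u'$ occurs in at most
\[ \frac{X}{2^hu'}+1\le\frac{2X}{2^hu'} \]
pairs. Summing on $u'$ gives at most $2(1+L)X/2^h$ pairs.

Now consider the pairs with $v(Au'+1)>h$. If there is such a pair, then $v(Au')=0$, and hence $v(A)=0$, since $u'$ is odd. Consequently, all values of $u'$ with $v(Au'+1)>h$ lie in one residue class modulo $2^h$. Repeating the last count with the roles of $u$ and $u'$ exchanged, we again find at most $2(1+L)X/2^h$ pairs.
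\end{proof}

We now describe the integers to which these lemmas will be applied.

\begin{df}
A natural number $n\le x$ is \emph{forked} if there are an integer $k$ with $0\le k\le K$ and natural numbers $d_0,\dots,d_k$ for which the following hold:
\begin{enumerate}
\item $d_0,\dots,d_{k-1}$ are primes, while $d_k=qq'$ for distinct primes $q,q'>y_1$;
\item $d_j\mid d_{j-1}-1$ for $1\le j\le k$;
\item $d_j$ is a unitary divisor of $\phi_j(n)$ for $0\le j\le k$;
\item $\phi_{k+1}(n)$ has at least $w/2$ distinct odd prime factors.
\end{enumerate}
\end{df}

\begin{prop}\label{prop:forked}
Once $x$ exceeds an absolute constant, the number of forked $n\le x$ with $F(n)=\alpha n+\beta$ is at most $xe^{-w/8}$, for all rational $\alpha$ and $\beta$.
\end{prop}

\begin{proof}
Let $n$ be a forked solution. Define natural numbers $b_0,\dots,b_k$ by
\[ n=b_0d_0,\qquad d_{j-1}=b_jd_j+1\quad(1\le j\le k). \]
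Then $n$ is determined by $k,b_0,\dots,b_k,q,q'$, and
\[ b_0b_1\cdots b_k\,qq'\le n\le x. \]
We fix $k$ and the $b_j$ and count the possibilities for $q$ and $q'$.

Put $m_0=b_0$ and $m_j=b_j\phi(m_{j-1})$ for $1\le j\le k$. These numbers depend only on the $b_j$. We claim that
\[ \phi_j(n)=m_jd_j\qquad(0\le j\le k). \]
This is clear for $j=0$. If it holds for some $j<k$, then by (i) and (iii),
\[ \phi_{j+1}(n)=\phi(m_j)(d_j-1)=m_{j+1}d_{j+1}. \]
This proves the claim. One more application of (iii) gives
\begin{equation}\label{eq:last}
\phi_{k+1}(n)=M(q-1)(q'-1),\qquad\text{where } M:=\phi(m_k).
\end{equation}
Each $d_j$ is a linear polynomial in the product $qq'$, with coefficients determined by $b_1,\dots,b_k$. So each of $n,\phi_1(n),\dots,\phi_k(n)$ is a linear polynomial in $qq'$, with coefficients determined by $b_0,\dots,b_k$.

Let $h=\lfloor w/4\rfloor$. By (iv) and \eqref{eq:last},
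\[ v(\phi_{k+2}(n))\ge v(\phi_{k+1}(n))-1+\frac w2\ge v(M)+2h. \]
Applying Lemma \ref{lem:tail} with $m=\phi_{k+2}(n)$, we obtain
\[ F(n)\equiv\phi_1(n)+\dots+\phi_{k+1}(n)-1\pmod{2^{v(M)+2h}}. \]
Substitute $F(n)=\alpha n+\beta$ and divide by $M$. This yields
\[ v\left(\frac{\alpha n+\beta+1-\phi_1(n)-\dots-\phi_k(n)}{M}-(q-1)(q'-1)\right)\ge2h. \]
The fraction is a linear polynomial in $qq'$. Hence
\[ v(Aqq'+q+q'+B)\ge 2h \]
for certain rational numbers $A$ and $B$ depending only on $\alpha$, $\beta$, and $b_0,\dots,b_k$.

Since $q,q'>y_1>2^h$, Lemma \ref{lem:bilinear} applies with $X=x/(b_0\cdots b_k)$. Summing over the $b_j$ and over $k$, we see that the number of forked solutions is at most
\[ 4(K+1)(1+L)^{K+2}\,\frac{x}{2^h}=x\exp\left(-\left(\tfrac14\log 2+o(1)\right)w\right). \]
As $\frac14\log2>\frac18$, the proposition follows.
\end{proof}

\section{Anatomical preparation}\label{sec:prep}

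It remains to show that nearly all $n\le x$ are forked. The three lemmas of this section will let us discard the $n$ whose iterates have unusual prime factors.

Say that $n$ is \emph{$j$-clean} if none of $\phi_0(n),\dots,\phi_{j-1}(n)$ is divisible by the square of a prime exceeding $y_1$. Every $n$ is $0$-clean.

\begin{lem}\label{lem:divide}
Let $d$ be a prime exceeding $y_1$, or a product of two such primes, not necessarily distinct. For every $j\ge0$, the number of $j$-clean $n\le x$ with $d\mid\phi_j(n)$ is at most $xL^{3j}/d$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. Suppose that $j\ge1$, that $n$ is $j$-clean, and that $d\mid\phi_j(n)$. No prime exceeding $y_1$ divides $\phi_{j-1}(n)$ more than once, and so $d$ divides $\prod_{p\mid\phi_{j-1}(n)}(p-1)$. There are two possibilities:
\begin{enumerate}
\item some prime $p\equiv1\pmod d$ divides $\phi_{j-1}(n)$;
\item $d=qq'$, and $pp'\mid\phi_{j-1}(n)$ for distinct primes $p\equiv1\pmod q$ and $p'\equiv1\pmod{q'}$.
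\end{enumerate}
In both cases the new primes lie in $(y_1,x]$, and $n$ is $(j-1)$-clean. For every modulus $m$, the sum of $1/p$ over the primes $p\le x$ with $p\equiv1\pmod m$ is at most $(1+L)/m$. By induction, the number of $n$ in question is at most
\[ xL^{3(j-1)}\cdot\frac{(1+L)+(1+L)^2}{d}\le\frac{xL^{3j}}{d}.\qedhere \]
\end{proof}

\begin{rmk}
Estimates of this type go back to \cite{EGPS90} and \cite{BKW99}. Pollack and Vandehey \cite{PV15} summed such an estimate over a sparse set in order to bound its preimage under a fixed number of iterations. We will use Lemma \ref{lem:divide} in the same way, but with a growing number of iterations.
\end{rmk}

The next estimate is a standard application of Rankin's trick.

\begin{lem}\label{lem:rankin}
For $i=1$ and $i=2$, the sum of $1/d$ over all $y_i$-smooth numbers $d>\frac12y_{i+1}$ is $O(Le^{-w})$.
\end{lem}

\begin{proof}
Write $y=y_i$ and $\eta=1/\log y$. The sum is at most
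\[ \left(\frac{2}{y^w}\right)^{\eta}\prod_{p\le y}\left(1-p^{\eta-1}\right)^{-1}\ll e^{-w}\exp\bigg(\sum_{p\le y}\frac{p^{\eta}}{p}\bigg). \]
For $p\le y$ we have $p^\eta\le1+2\eta\log p$. So by Mertens's estimates, the last sum is at most $\log\log y+O(1)$.
\end{proof}

Our third lemma says that a long chain of large primes seldom has smooth cofactors at nearly every step. Ford, Konyagin, and Luca \cite{FKL10} counted prime chains by fixing the cofactors and applying a sieve of growing dimension, and we follow them. A crude sieve bound is enough for our purposes.

\begin{df}
A prime $r\le x$ is \emph{$(c,\ell)$-straight} if there are primes $r=r_0,r_1,\dots,r_\ell$ and natural numbers $b_1,\dots,b_\ell$ with
\[ r_{i-1}=b_ir_i+1\quad(1\le i\le\ell),\qquad r_\ell>y_{c+1}, \]
where all but at most $\ell/\log L$ of the $b_i$ are $y_c$-smooth.
\end{df}

We need the following form of the large sieve; see \cite{montgomery78}. Suppose that a set of integers is contained in a block of $N$ consecutive integers and avoids $\rho(p)<p$ residue classes modulo each prime $p\le Q$. Then the set has at most $(N+Q^2)/G$ elements, where
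\[ G=\sum_{\substack{d\le Q\\ d\text{ squarefree}}}\ \prod_{p\mid d}\frac{\rho(p)}{p-\rho(p)}. \]

\begin{lem}\label{lem:straight}
Let $c\in\{5,8\}$, and let $\ell$ be an integer with $J\le\ell\le K$. For large $x$, the sum of $1/r$ over the $(c,\ell)$-straight primes $r$ is at most $e^{-2\ell}$.
\end{lem}

\begin{proof}
Fix a tuple $b_1,\dots,b_\ell$ that occurs for at least one such prime, and write $t=r_\ell$. Then $r_i=f_it+g_i$, where
\[ f_\ell=1,\quad g_\ell=0,\qquad f_{i-1}=b_if_i,\quad g_{i-1}=b_ig_i+1. \]
All of the $f_i$ and $g_i$ lie in $[0,x]$. Since $g_{i-1}/f_{i-1}=g_i/f_i+1/f_{i-1}$, the ratios $g_i/f_i$ are distinct. Thus
\[ \Delta:=\ell!\prod_{1\le i\le\ell}f_i\prod_{1\le i<j\le\ell}|f_ig_j-f_jg_i| \]
is a positive integer, and $\log\Delta\ll L^2$. By the minimal order of Euler's function \cite[Theorem 328]{HW08}, we have $\phi(\Delta)/\Delta\gg1/\log L$.

Let $T\ge y_{c+1}$, and consider the values of $t$ in $(T,2T]$. Each of $r_1,\dots,r_\ell$ is a prime exceeding $T$. So $t$ avoids $\ell$ distinct residue classes modulo each prime $p\le\sqrt T$ not dividing $\Delta$, and every such $p$ exceeds $\ell$. By the large sieve, there are at most $3T/G$ values of $t$, where
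\[ G=\sum_{\substack{d\le\sqrt T\text{ squarefree}\\ \gcd(d,\Delta)=1}}\ \prod_{p\mid d}\left(\frac{\ell}{p}+\frac{\ell^2}{p^2}+\cdots\right). \]
A number with $s$ prime factors, counted with multiplicity, can be written as an ordered product of $\ell$ natural numbers in at most $\ell^s$ ways. Therefore
\[ G^{1/\ell}\ge\sum_{\substack{m\le T^{1/(2\ell)}\\ \gcd(m,\Delta)=1}}\frac1m\ge\frac{\phi(\Delta)}{\Delta}\cdot\frac{\log T}{2\ell}\gg\frac{w^{c+1}}{\ell\log L}\ge w^c\log L. \]
The last step uses $\ell\le w/(\log L)^2$. At most $2L$ dyadic intervals are needed to cover $(y_{c+1},x]$. Hence, for an absolute constant $C_1$,
\begin{equation}\label{eq:tsum}
\sum_t\frac1t\le6L\left(\frac{C_1}{w^c\log L}\right)^{\ell}.
\end{equation}

Next we sum over the tuples. There are at most $2^\ell$ choices for the set of indices $i$ at which $b_i$ is not $y_c$-smooth. Each of these indices contributes a factor of at most $1+L$ to the reciprocal sum. Each other index contributes at most $\prod_{p\le y_c}(1-1/p)^{-1}\ll w^c$. Since $(1+L)^{\ell/\log L}\le e^{2\ell}$, there is an absolute constant $C_2$ with
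\begin{equation}\label{eq:bsum}
\sum_{b_1,\dots,b_\ell}\frac{1}{b_1\cdots b_\ell}\le(C_2w^c)^{\ell}.
\end{equation}
Finally, $r\ge b_1\cdots b_\ell\, t$. So by \eqref{eq:tsum} and \eqref{eq:bsum}, the sum of $1/r$ is at most $6L(C_1C_2/\log L)^{\ell}$. Since $\ell\ge J$, this is less than $e^{-2\ell}$ for large $x$.
\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:main}}\label{sec:proofs}

We gather the conditions that we wish to impose into a single definition.

\begin{df}
An integer $n\in(x^{2/3},x]$ is \emph{typical} if the following hold:
\begin{enumerate}
\item[(T1)] $n$ is $(K+2)$-clean;
\item[(T2)] the $y_2$-smooth part of $n$ is at most $y_3$;
\item[(T3)] if $p\mid\phi_j(n)$ with $0\le j\le K$, and $i\in\{1,2\}$, then the $y_i$-smooth part of $p-1$ is at most $\frac12y_{i+1}$;
\item[(T4)] no prime factor of $n$ is $(8,J)$-straight;
\item[(T5)] no prime factor of $\phi_J(n)$ is $(5,K-J)$-straight.
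\end{enumerate}
\end{df}

\begin{lem}\label{lem:typical}
For large $x$, all but at most $xe^{-J}$ integers $n\le x$ are typical.
\end{lem}

\begin{proof}
If (T1) fails, take the least $j\le K+1$ for which $q^2\mid\phi_j(n)$ for some prime $q>y_1$. Then $n$ is $j$-clean. By Lemma \ref{lem:divide}, the number of these $n$ is at most
\[ (K+2)\,xL^{3K+3}\sum_{q>y_1}\frac1{q^2}\le xe^{-w/2}. \]
For the rest of the proof, we count only $n$ satisfying (T1).

By Lemma \ref{lem:rankin}, condition (T2) fails for $O(xLe^{-w})$ integers $n\le x$. The same lemma shows that the primes $p\le x$ forbidden in (T3) have reciprocal sum $O(L^2e^{-w})$. All of these primes exceed $y_1$. So by Lemma \ref{lem:divide}, condition (T3) fails for at most $xe^{-w/2}$ integers $n$.

Lemma \ref{lem:straight} shows that (T4) fails at most $xe^{-2J}$ times. Combined with Lemma \ref{lem:divide}, it shows that (T5) fails at most
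\[ xL^{3J}e^{-2(K-J)}\le xe^{-K} \]
times; here we have used that $J\log L=o(K)$. These bounds, together with $x^{2/3}$, add up to less than $xe^{-J}$.
\end{proof}

\begin{prop}\label{prop:typical}
For large $x$, every typical $n$ is forked.
\end{prop}

\begin{proof}
We arrange the large prime factors of the iterates of $n$ into a forest. For $0\le j\le K+1$, the \emph{vertices at level $j$} are the primes exceeding $y_1$ that divide $\phi_j(n)$. Let $q$ be a vertex at level $j\ge1$. Since $q^2\nmid\phi_{j-1}(n)$, some prime $p\mid\phi_{j-1}(n)$ has $q\mid p-1$. Since $q^2\nmid\phi_j(n)$, there is only one such $p$. This $p$ is a vertex at level $j-1$, and we call it the \emph{parent} of $q$. The resulting forest is an initial portion of the Pratt trees of the primes dividing $n$. We count each vertex among its own descendants.

Let $W_j$ be the number of vertices at level $j$ that exceed $y_2$. The main step is to prove that
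\begin{equation}\label{eq:wide}
W_k\ge w/2\quad\text{for some }k\le K.
\end{equation}
Suppose, to the contrary, that $W_j<w/2$ for all $j\le K$.

Let $s_j$ be the $y_2$-smooth part of $\phi_j(n)$. By (T1), $\phi_j(n)$ is the product of $s_j$ and $W_j$ distinct primes $p>y_2$, so that $\phi_{j+1}(n)=\phi(s_j)\prod(p-1)$. By (T3), we have $s_{j+1}\le s_jy_3^{w/2}$ for $j<K$. Together with (T2), this gives
\begin{equation}\label{eq:smoothpart}
s_j\le y_3^{1+Kw/2}\le y_5^{1/4}\qquad(0\le j\le K).
\end{equation}

\smallskip
\emph{Claim 1. Let $5\le a\le10$ and $0\le i\le j\le K$. Every vertex $r>y_a$ at level $i$ has a descendant at level $j$ that exceeds $y_{a-1}$.}

Since $\phi$ preserves divisibility, $\phi_{d}(r)\mid\phi_{i+d}(n)$ for every $d$. For $0\le d\le j-i$, each prime exceeding $y_1$ that divides $\phi_d(r)$ is a descendant of $r$ at level $i+d$. This follows by induction on $d$. Indeed, if $q>y_1$ divides $\phi_{d+1}(r)$, then (T1) shows that $q\mid p-1$ for some $p\mid\phi_d(r)$, and this $p$ must be the parent of $q$.

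We have $\phi(m)\ge m/L$ for all $m\le x$, and so
\[ \phi_{j-i}(r)\ge r/L^{K}\ge r^{3/4}. \]
By \eqref{eq:smoothpart}, the $y_2$-smooth part of $\phi_{j-i}(r)$ is less than $r^{1/4}$. The complementary factor exceeds $r^{1/2}$ and is a product of fewer than $w/2$ primes. One of these primes exceeds $r^{1/w}>y_{a-1}$, proving the claim.

\smallskip
\emph{Claim 2. Let $c\in\{5,8\}$, $\ell\ge1$, and $i+\ell\le K$. Suppose that $r>y_{c+2}$ is a vertex at level $i$ and is not $(c,\ell)$-straight. Then more than $\ell/\log L$ descendants of $r$ at level $i+\ell$ exceed $y_{c-1}$.}

By Claim 1, there is a path $r=r_0,r_1,\dots,r_\ell$ in the forest with $r_\ell>y_{c+1}$. Write $r_{j-1}=b_jr_j+1$. Since $r$ is not $(c,\ell)$-straight, there are more than $\ell/\log L$ indices $j$ for which $b_j$ has a prime factor $q_j>y_c$. Now $b_jr_j\mid\phi_{i+j}(n)$, and so (T1) forces $q_j\ne r_j$. Thus $q_j$ is a child of $r_{j-1}$ that is not on the path. By Claim 1, it has a descendant at level $i+\ell$ exceeding $y_{c-1}$. The line of ancestors of this descendant leaves the path at precisely the $j$th step. So different indices $j$ give different descendants, and the claim follows.

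\smallskip
We apply Claim 2 twice. The number $n/s_0$ exceeds $x^{1/2}$ and is a product of fewer than $w/2$ primes. Hence $n$ has a prime factor exceeding $x^{1/w}=y_{10}$. By (T4) and Claim 2 with $(c,\ell)=(8,J)$, more than $J/\log L$ vertices at level $J$ exceed $y_7$. By (T5) and Claim 2 with $(c,\ell)=(5,K-J)$, each of these has more than $(K-J)/\log L$ descendants at level $K$ that exceed $y_4$. Distinct vertices at level $J$ have no common descendants. Therefore
\[ W_K\ge\frac{J(K-J)}{(\log L)^2}\gg\frac{w^2}{(\log L)^8}. \]
For large $x$, this contradicts $W_K<w/2$. We have now proved \eqref{eq:wide}.

Let $k$ be the least index with $W_k\ge w/2$. If $k=0$, let $q$ and $q'$ be any two distinct vertices at level $0$ that exceed $y_2$. If $k\ge1$, then $W_{k-1}<W_k$, and a parent is always larger than its child. So there are distinct vertices $q,q'>y_2$ at level $k$ with the same parent. In either case, put $d_k=qq'$, and for $j<k$ let $d_j$ be the common ancestor of $q$ and $q'$ at level $j$.

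Conditions (i) and (ii) in the definition of a forked number hold by construction, and (iii) follows from (T1). To check (iv), let $p>y_2$ be a vertex at level $k$. Since $p-1>\frac12y_2$, condition (T3) shows that $p-1$ is not $y_1$-smooth. So $p$ has a child. Different vertices have different children, and hence $\phi_{k+1}(n)$ has at least $W_k\ge w/2$ distinct odd prime factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:typical} and Proposition \ref{prop:typical}, at most $xe^{-J}$ integers $n\le x$ fail to be forked. By Proposition \ref{prop:forked}, the number of solutions $n\le x$ to $F(n)=\alpha n+\beta$ is therefore at most
\[ xe^{-J}+xe^{-w/8}\ll x\exp\left(-\frac{(\log x)^{1/11}}{(\log\log x)^4}\right). \]
This estimate is uniform in $\alpha$ and $\beta$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
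Choose $\theta'$ with $\theta<\theta'<1/11$, and apply Theorem \ref{thm:general} with $\theta'$ in place of $\theta$. The first assertion is the case $\alpha=1$, $\beta=0$. For the second, keep $\alpha=1$ and sum over the integers $\beta$ with $|\beta|\le\exp(L^\theta)$. For the third, note that if $1<n\le x$ and $F(n)\mid n$, then $F(n)=n/m$ for some natural number $m\le n/\phi(n)\le L$. So we may take $\beta=0$ and sum over at most $L$ values of $\alpha$. In each case, the total is at most $x/\exp(L^\theta)$ for large $x$.
\end{proof}

\section{Closing thoughts}\label{sec:closing}

\subsection{Iterating the sum of divisors}
There is a second well-known way to bring iteration into the definition of a perfect number. Let $\sigma_m$ be the $m$th iterate of the sum-of-divisors function $\sigma$, with $\sigma_0(n)=n$. Cohen and te Riele \cite{CtR96} call $n$ an \emph{$(m,k)$-perfect number} if $\sigma_m(n)=kn$. The case $m=k=2$ is that of the superperfect numbers.

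This problem keeps its multiplicative structure, and one can prove far more than we have for $F$. We claim that for each fixed $m$,
\begin{equation}\label{eq:wirsing}
\#\{n\le x: n\mid\sigma_m(n)\}\le\exp\left(O_m\left(\frac{\log x}{\log\log x}\right)\right).
\end{equation}
The argument is Wirsing's \cite{wirsing59}, applied to $m$ integers at once. We include it because we have not seen this extension recorded.

Suppose that $\sigma_m(n)=kn$, and put $N_i=\sigma_i(n)$. Since $\sigma(N)\le N(1+\log N)$, for large $x$ we have $N_i\le x^2$ for $0\le i\le m$, and $k\le(3L)^m$. Telescoping gives
\begin{equation}\label{eq:telescope}
\prod_{i=0}^{m-1}\frac{\sigma(N_i)}{N_i}=k.
\end{equation}
With $\eta=1/\log L$, the number of $L$-smooth integers up to $x^2$ is at most
\[ x^{2\eta}\prod_{p\le L}(1-p^{-\eta})^{-1}=\exp(O(L/\log L)), \]
because each factor in the product is $O(1)$ for $p>\sqrt L$ and $O(\log L)$ otherwise. So in proving \eqref{eq:wirsing}, we may fix $k$ and the $L$-smooth parts of $N_0,\dots,N_{m-1}$.

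To each prime $p>L$ dividing $N_0\cdots N_{m-1}$, attach the vector of its exponents in these $m$ numbers. The entries of all of these vectors have sum at most $R:=\lfloor2mL/\log L\rfloor$. The primes $p>L$ therefore contribute a factor of at most $(1+\frac1{L-1})^{R}<2$ to the left side of \eqref{eq:telescope}.

We recover these primes one at a time. Suppose that some of them are known, along with their vectors. Divide $k$ by the contribution of the known primes and of the smooth parts. The quotient $\xi$ is the contribution of the remaining primes, and $1\le\xi<2$. If $\xi=1$, then no primes remain. Otherwise $\xi$ is not an integer, and the least prime factor of its denominator is one of the remaining primes. We take that prime next.

Thus $n$ is determined by the resulting sequence of exponent vectors. This sequence consists of at most $R$ vectors of length $m$, whose entries have sum at most $R$. There are at most $(R+1)2^{(m+1)R}$ such sequences, and \eqref{eq:wirsing} follows.

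\subsection{The price of uniformity}
For $n>1$, the value of $F(n)$ depends only on $\phi(n)$. So when $\alpha=0$, the equation in Theorem \ref{thm:general} can have as many solutions as a fiber of Euler's function has elements. Erd\H{o}s \cite{erdos35} showed that for some $c>0$, infinitely many integers $N$ have more than $N^c$ preimages under $\phi$. His conjecture that every $c<1$ is admissible is the subject of a recent preprint \cite{openai26}, which announces a proof. Granting that conjecture, no bound of the form $O(x^{1-\delta})$ with $\delta>0$ can hold with the uniformity of Theorem \ref{thm:general}. None of our proofs relies on \cite{openai26}.

\subsection{Can a power of $x$ be saved?}
This obstruction says nothing about the single equation $F(n)=n$, and we expect that Theorem \ref{thm:main} is still far from the truth. However, we have not been able to prove that the number of perfect totient numbers up to $x$ is $O(x^{1-\delta})$ for any $\delta>0$. The exponent $1/11$ has not been optimized, but optimizing it would not be enough. The saving in Proposition \ref{prop:forked} is exponential in the number of distinct prime factors of a single iterate, and that number is always $O(\log x/\log\log x)$. To save a power of $x$ by this approach, one would need to use the congruences from many levels at the same time.

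\end{document}
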